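\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Slow commutator length and the universality\\
  problem for functorial semi-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

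\begin{document}
\maketitle

\begin{abstract}
  We construct a finitely presented group with a central element whose
  powers have commutator length tending to infinity, but at most
  logarithmically. Hence the dichotomy between bounded elements and
  elements detected by quasimorphisms fails for finitely presented
  groups, and the $\ell^1$-semi-norm is not universal in degree~$2$,
  not even on finite complexes. The same construction shows that on
  the category of all spaces no universal finite functorial semi-norm
  exists in degree~$2$ or in any degree~$\geq 4$.
\end{abstract}

\section{Introduction}

Functorial semi-norms assign sizes to homology classes in such a way
that continuous maps do not increase size~\cite[Section~5.34]{gromov99}.
The basic example is the $\ell^1$-semi-norm~\cite{vbc}. In degree~$2$,
it records the linear growth rate of the genus that is needed to
represent the multiples of a class, and it is a close relative of
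stable commutator length~\cite{scl}.

\begin{defi}[universal semi-norm]
  Let $d \in \N$. A \emph{finite functorial semi-norm}~$\sigma$ in
  degree~$d$ consists of a real-valued semi-norm~$|\cdot|_\sigma$
  on~$H_d(X;\R)$ for each space~$X$ such that
  $|f_*\alpha|_\sigma \leq |\alpha|_\sigma$ for all continuous
  maps~$f$ and all classes~$\alpha$. It is \emph{universal} if
  \[ |\alpha|_\sigma = 0 \;\Longrightarrow\; |\alpha|_\tau = 0 \]
  holds for all finite functorial semi-norms~$\tau$ in degree~$d$ and
  all classes~$\alpha$. We use the same terms on the category of
  finite CW-complexes.
\end{defi}

The following problem goes back to Fauser and
L\"oh~\cite[Question~4.2]{fauserloeh} and to L\"oh and
Witzig~\cite[Questions~1.3 and~1.4]{loehwitzig}:

\begin{question}[universality problem]\label{q:universal}
  \hfil
  \begin{enumerate}
  \item Is there a natural universal finite functorial semi-norm on
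    finite CW-complexes in low degrees? In particular, is the
    $\ell^1$-semi-norm universal in degree~$2$?
  \item For~$d \geq 2$, is there a universal finite functorial
    semi-norm in degree~$d$ on the category of all spaces?
  \end{enumerate}
\end{question}

In degree~$2$, the first part asks about growth of genus that is
unbounded but sublinear. It thereby leads to a problem in group
theory. The \emph{bi-invariant word norm} of an element of a finitely
generated group is the least number of conjugates of generators and
their inverses whose product is this element. Brandenbursky, Gal,
K\k{e}dra, and Marcinkowski~\cite{bgkm} established the following
dichotomy for many groups and pointed out that they knew no finitely
presented counterexample:

\begin{question}[dichotomy problem]\label{q:dichotomy}
  Let $h$ be an element of a finitely presented group. Is it true
  that $\langle h\rangle$ is bounded in the bi-invariant word norm or
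  some homogeneous quasimorphism is non-zero on~$h$?
\end{question}

We answer Question~\ref{q:dichotomy} and the question about the
$\ell^1$-semi-norm in the negative. We also answer the second part of
Question~\ref{q:universal} in the negative for all~$d \neq 3$.

\subsection{Known results}

On finite complexes, universal semi-norms can be obtained by
diagonalisation:

\begin{thm}[existence~\protect{\cite[Corollary~1.2]{loehwitzig}}]
  In each degree, there is a universal finite functorial semi-norm on
  the category of finite CW-complexes.
\end{thm}

The $\ell^1$-semi-norm is universal in degrees~$0$ and~$1$. The
Seifert volume of $3$-manifolds leads to the following result, which
leaves out the degrees~$2$ and~$4$:

\begin{thm}[exotic semi-norms~\protect{\cite[Theorem~1.2]{fauserloeh}}]
  The $\ell^1$-semi-norm is not universal in degree~$3$ and in
  degrees~$\geq 5$.
\end{thm}

Closest to Question~\ref{q:dichotomy} is the work of
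Muranov~\cite{muranov}. His simple groups of infinite commutator width
and vanishing stable commutator length violate the
dichotomy~\cite{bgkm}. They are finitely generated, but are built from
infinitely many small cancellation relations.

\subsection{Slow commutator length}

We write $\cl_G(g)$ for the least number of commutators in~$G$ with
product~$g$.

\begin{thm}[Section~\ref{sec:slow}]\label{thm:slow}
  For every~$\varepsilon \in \R_{>0}$, there is a finitely presented
  group~$E$ with a central element~$h \in [E,E]$ such that
  \[ \lim_{n \to \infty} \cl_E(h^n) = \infty
     \quad\text{and}\quad
     \cl_E(h^n) \leq \varepsilon \cdot \log n
     \quad\text{for all large~$n$}.
  \]
\end{thm}

\begin{cor}[failure of the dichotomy]
  In Theorem~\ref{thm:slow}, the bi-invariant word norm of~$h^n$ tends
  to infinity, but all homogeneous quasimorphisms on~$E$ vanish
  on~$h$.
\end{cor}
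\begin{proof}
  Suppose that $h^n$ is a product of $k$~conjugates of
  elements~$y_1,\dots,y_k$ of a fixed finite symmetric generating set.
  Because $gyg^{-1} = [g,y] \cdot y$, we can write $h^n$ as a product
  of $k$~commutators and the element~$y_1\cdots y_k$, which then lies
  in~$[E,E]$. For given~$k$, there are finitely many such elements.
  Hence $\cl_E(h^n)$ is bounded in terms of~$k$, which gives the first
  claim. A homogeneous quasimorphism~$\varphi$ of defect~$D$ satisfies
  $n \cdot |\varphi(h)| \leq 4D \cdot \cl_E(h^n)$. Thus
  $\varphi(h)=0$.
\end{proof}

\subsection{Non-universality}

Let $\Sigma_g$ be the oriented closed connected surface of genus~$g$.

\begin{thm}[finite complexes; Section~\ref{sec:universal}]\label{thm:finite}
  On the category of finite CW-complexes, the following hold:
  \begin{enumerate}
  \item The $\ell^1$-semi-norm is not universal in degree~$2$ and in
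    degrees~$\geq 4$.
  \item If $\sigma$ is a finite functorial semi-norm in degree~$2$ and
    there is an~$A>1$ with $|[\Sigma_g]|_\sigma \leq A^g$ for
    all~$g \geq 1$, then $\sigma$ is not universal.
  \end{enumerate}
\end{thm}

\begin{thm}[all spaces; Section~\ref{sec:universal}]\label{thm:all}
  Let $d=2$ or~$d \geq 4$. On the category of all spaces, there is no
  universal finite functorial semi-norm in degree~$d$.
\end{thm}

Our argument for Theorem~\ref{thm:all} does not cover degree~$3$. We
also do not determine the exact growth of~$\cl_E(h^n)$, nor how much
faster than exponentially a universal semi-norm on finite complexes
must grow on surfaces.

\subsection{Rationality and digits}

The starting point is L\"oh's analysis of the gap problem for
simplicial volume with fixed fundamental
group~\cite[Theorem~1.7]{loeh}. The $\ell^1$-semi-norm has a gap on
the integral lattice exactly when its null space is rational. An
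irrational null space forces lattice points of small non-zero norm by
Diophantine approximation. Moreover, the null space is the annihilator
of the bounded classes~\cite[Corollary~2.4]{loeh}.

We use the irrational case of this picture as a source of examples:
\begin{itemize}
\item We realise a lattice~$\Z^2$ on which commutator length agrees,
  up to constants, with the semi-norm~$|n\theta-m|$ for an
  irrational number~$\theta$. The cheap lattice points then fill a
  strip around an irrational line.
\item We construct a finitely presented group in which commutator
  length counts ternary digits. Here, the cheap points are those with
  few digits.
\item We impose both conditions at once. Irrationality shows that only
  finitely many points in the strip have few digits. On the other
  hand, the rational approximations of~$\theta$ give large points that
  are still fairly cheap. For Liouville numbers~$\theta$, these points
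  can be made as large as we wish.
\end{itemize}
The annihilator description then produces the required null classes.

Several ingredients are adapted from earlier work. Rotation numbers
were used to prescribe stable commutator length and
$\ell^1$-semi-norms by Zhuang~\cite{zhuang} and by Heuer and
L\"oh~\cite{heuerloeh}. Our digit-valued quasimorphism is a weighted
sum of Brooks' counting functions~\cite{brooks}. For real-valued
quasimorphisms, Lemma~\ref{lem:hnn} is a familiar cutting
argument~\cite{chenheuer}. Spreading commutators over commuting
conjugates is a standard device~\cite{bip}.
Lemma~\ref{lem:diophantine} is an elementary relative of the theorem of
Senge and Straus on integers with few digits in two
bases~\cite{sengestraus}.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} contains the general tools. The two building
blocks are constructed in Sections~\ref{sec:digits}
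and~\ref{sec:line} and are combined in Section~\ref{sec:slow}. The
results on functorial semi-norms are derived in
Section~\ref{sec:universal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutator length and quasimorphisms}

We set $[g,g'] := gg'g^{-1}g'^{-1}$ and $\cl_G(g) := \infty$
for~$g \notin [G,G]$. In a direct product, commutator length is the
maximum of the commutator lengths of the components. In a quotient
group, it is the minimum of the commutator lengths of all lifts.

\begin{defi}[digit norm]
  For~$n \in \Z$, let $\dig(n)$ be the least~$k \in \N$ such that $n$
  is a sum of $k$~numbers of the form~$\pm 3^j$ with~$j \in \N$.
\end{defi}

The function~$\dig$ is symmetric and subadditive, and
$\dig(n) \leq 2\cdot(1+\log_3 n)$ for~$n \geq 1$.

In this section, $(L,|\cdot|)$ denotes either $\R$ with the absolute
value or $\Z$ with the digit norm. A map~$Q \colon G \to L$ on a group
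is an \emph{odd quasimorphism of defect at most~$D$} if
\[ Q(g^{-1}) = -Q(g)
   \quad\text{and}\quad
   \bigl|Q(gg') - Q(g) - Q(g')\bigr| \leq D
\]
for all~$g,g' \in G$. Then $Q(1)=0$, and for~$k \geq 2$ induction
shows that
\begin{equation}\label{eq:relation}
  g_1 \cdots g_k = 1
  \;\Longrightarrow\;
  \bigl|Q(g_1) + \dots + Q(g_k)\bigr| \leq (k-2)\cdot D.
\end{equation}

\subsection{HNN-extensions}

\begin{lemma}[lower bounds in HNN-extensions]\label{lem:hnn}
  Let $V$ be a group, let $V_0$ be a normal subgroup, let
  $\phi \colon A \to B$ be an isomorphism between subgroups of~$V_0$,
  and let
  \[ G := \langle V,t \mid tat^{-1} = \phi(a) \text{ for all } a \in A\rangle.
  \]
  Let $Q \colon V \to L$ be an odd quasimorphism of defect at most~$D$
  such that $Q|_{V_0}$ is invariant under conjugation by~$V$ and
  $Q \circ \phi = Q|_A$. Then all~$v \in V_0 \cap [G,G]$ satisfy
  \[ |Q(v)| \leq 6D \cdot \cl_G(v). \]
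\end{lemma}
\begin{proof}
  We may assume that $g := \cl_G(v) \geq 1$. We realise $G$ as the
  fundamental group of a graph of
  spaces~$X = BV \cup (BA \times [0,1])$. There is an oriented compact
  surface~$\Sigma$ of genus~$g$ with one boundary circle and a
  map~$f \colon \Sigma \to X$ that sends~$\partial\Sigma$ to a loop
  in~$BV$ representing~$v$. We make $f$ transverse
  to~$BA \times \{1/2\}$. The preimage of this subspace is then a
  finite union of disjoint circles in the interior of~$\Sigma$.

  If one of these circles bounds a disc in~$\Sigma$, then its image is
  null-homotopic in~$BA$, because $A$ injects into~$G$. We can then
  redefine~$f$ on a slightly larger disc so that this disc
  misses~$BA \times\{1/2\}$. Thus, we may assume that no circle bounds
  a disc.

  We cut~$\Sigma$ along the circles. Each piece~$P$ maps, up to
  homotopy, to~$BV$ and is not a disc. Let $P$ have genus~$k$ and
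  $p$~boundary circles; then~$k+p \geq 2$. The oriented boundary
  circles represent conjugacy classes of~$V$ that lie in~$V_0$, and so
  $Q$ is well-defined on them. For suitable
  representatives~$v_1,\dots,v_p$, the product of~$v_1 \cdots v_p$
  with $k$~commutators is trivial in~$V$. Since $Q$ is odd,
  \eqref{eq:relation} gives
  \[ \bigl|Q(v_1) + \dots + Q(v_p)\bigr|
     \leq (p+4k-2)\cdot D
     \leq -3\chi(P) \cdot D.
  \]
  The two sides of a cutting circle represent~$a$ and~$\phi(a)^{-1}$
  for some~$a\in A$, and so their contributions cancel. Summing over
  all pieces, we obtain $|Q(v)| \leq -3\chi(\Sigma) \cdot D \leq 6Dg$.
\end{proof}

\subsection{Periods}

For a space~$X$, a class~$\omega \in H^2(X;\R)$, and~$g \in \N$, we
set
\[ \per_\omega(g)
   := \sup \bigl\{ |\langle f^*\omega,[\Sigma_g]\rangle|
           \bigm| f \colon \Sigma_g \to X \text{ continuous} \bigr\}
   \in [0,\infty].
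\]

\begin{rem}[central extensions]\label{rem:central}
  Let $h \in E$ be central and of infinite order, let
  $\Gamma := E/\langle h\rangle$, and let $\omega \in H^2(B\Gamma;\R)$
  be the real Euler class of this extension. Given a
  homomorphism~$\pi_1(\Sigma_g) \to \Gamma$, we lift the images of the
  standard generators to~$E$. The surface relator then evaluates to a
  power~$h^n$, and up to sign $n$ is the value of~$\omega$ on the
  surface~\cite{milnor}. Conversely, each expression of~$h^n$ as a
  product of $g$~commutators arises in this way. Therefore,
  \[ \per_\omega(g) = \sup\bigl\{ n \in \N \bigm| \cl_E(h^n) \leq g\bigr\}.
  \]
  By cellular approximation, the same formula holds for the
  restriction of~$\omega$ to the $2$-skeleton of~$B\Gamma$.
\end{rem}

\section{Commutator length via digits}\label{sec:digits}

\begin{thm}[the digit group]\label{thm:digits}
  There exist a finitely presented group~$S$, a central
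  element~$s \in [S,S]$, and a constant~$C>0$ such that
  all~$n \in \Z$ satisfy
  \[ C^{-1} \cdot \dig(4n) \leq \cl_S(s^n) \leq C \cdot \dig(n). \]
\end{thm}

The proof has three steps:
\begin{itemize}
\item we study the iterates of a substitution
  (Section~\ref{subsec:blocks});
\item we count them by a quasimorphism with values in~$(\Z,\dig)$
  (Section~\ref{subsec:count});
\item we turn the functional equation of this quasimorphism into an
  HNN-extension (Section~\ref{subsec:group}).
\end{itemize}

\subsection{Blocks}\label{subsec:blocks}

Let $F$ be the free group on~$x,y$. We define $\chi \colon F \to \Z$
by $\chi(x) = \chi(y) = 1$ and $\psi \colon F \to F$ by
\[ \psi(x) := xxy, \qquad \psi(y) := yyx. \]
The four words~$\psi(x^{\pm1})$, $\psi(y^{\pm1})$ begin with four
different letters. Hence, $\psi$ maps reduced words to reduced words
and cyclically reduced words to cyclically reduced words. In
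particular, $\psi$ is injective.

A \emph{$j$-block} in a finite or infinite word is an interval of
positions that spells~$\psi^j(x)$ or~$\psi^j(y)$. It has length~$3^j$.
If $j \geq 1$, its three thirds are $(j-1)$-blocks. A word is
\emph{positive} if it contains no inverse letters.

\begin{lemma}[overlaps]\label{lem:overlap}
  Let $j \geq 1$.
  \begin{enumerate}
  \item If $w$ is positive, then the $j$-blocks in~$\psi(w)$ are
    exactly the images of the $(j-1)$-blocks in~$w$. Hence,
    for~$j \leq i$, the $j$-blocks in~$\psi^i(w)$ are the images of
    the letters of~$\psi^{i-j}(w)$; in particular, they are disjoint.
  \item Two different $j$-blocks in a word share at most
    $3^{j-1}$~positions.
  \item Each position lies in at most two $j$-blocks.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A $1$-block begins with~$xx$ or~$yy$ and ends with~$xy$ or~$yx$.
  This proves the second part for~$j=1$.

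  For the first part, a $1$-block in~$\psi(w)$ that is not the image
  of a letter would share two positions with the image of a letter,
  which is impossible. A $j$-block is a concatenation of $1$-blocks.
  It is therefore the image of a subword of~$w$, and this subword is a
  $(j-1)$-block because $\psi$ is injective. The converse is clear.

  For the second part, let $j \geq 2$ and suppose that two different
  $j$-blocks share more than $3^{j-1}$~positions. The first three
  positions of the later block form a $1$-block inside the earlier
  one. By the first part, the offset of the two blocks is divisible
  by~$3$. Their union thus spells~$\psi(w)$ for a positive word~$w$
  that contains two different $(j-1)$-blocks sharing more than
  $3^{j-2}$~positions. This is impossible by induction.

  Consequently, the initial positions of different $j$-blocks differ
  by at least~$2\cdot 3^{j-1}$. As $4 \cdot 3^{j-1} > 3^j$, the third
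  part follows.
\end{proof}

We give each $j$-block with~$j \geq 1$ the \emph{weight}~$2\cdot 3^{j-1}$.
Blocks with~$j=0$ have weight~$0$.

\begin{lemma}[weight at a position]\label{lem:position}
  The total weight of all blocks through a given position of a finite
  word has digit norm at most~$4$.
\end{lemma}
\begin{proof}
  For~$j \geq 1$, let $a_j \in \{0,1,2\}$ be the number of $j$-blocks
  through the given position. Passing to thirds shows that
  $\{j \mid a_j \geq 1\}$ is an interval. We show that
  $\{j \mid a_j = 2\}$ is an interval as well.

  It suffices to prove that $a_j=2$ and $a_{j-1}=1$ imply~$a_i = 1$
  for all~$1 \leq i \leq j-1$. In this situation, the unique
  $(j-1)$-block through the position is a third of both $j$-blocks. By
  Lemma~\ref{lem:overlap}, it is their entire intersection. Hence, the
  union of the two $j$-blocks spells~$\psi^{j-1}(w)$ for a positive
  word~$w$ of length~$5$, and the given position lies in the image of
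  the middle letter. For~$i \leq j-1$, every $i$-block through the
  position is contained in this union. The first part of
  Lemma~\ref{lem:overlap} now gives~$a_i=1$.

  Thus, the total weight is the sum of at most two expressions of the
  form $\sum_{j=p+1}^{p'} 2\cdot 3^{j-1} = 3^{p'} - 3^p$.
\end{proof}

\subsection{A digit-valued quasimorphism}\label{subsec:count}

\begin{prop}\label{prop:qm}
  There is a conjugation-invariant odd
  quasimorphism~$q \colon F \to (\Z,\dig)$ such that
  \[ q\bigl(\psi(w)\bigr) = 3 \cdot q(w) + 2 \cdot \chi(w)
     \quad\text{for all~$w \in F$}.
  \]
\end{prop}
\begin{proof}
  For a finite word~$w$, let $\Phi(w)$ be the total weight of its
  blocks. Let $u,v$ be non-empty words. Then
  $\Phi(uv)-\Phi(u)-\Phi(v)$ is the weight of the blocks in~$uv$
  through the last position of~$u$ minus the weight of the blocks
  in~$u$ through this position. By Lemma~\ref{lem:position},
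  \begin{equation}\label{eq:concat}
    \dig\bigl(\Phi(uv)-\Phi(u)-\Phi(v)\bigr) \leq 8.
  \end{equation}
  This also holds if $u$ or~$v$ is empty. On reduced words, we set
  $q_0(w) := \Phi(w) - \Phi(w^{-1})$. Any two elements of~$F$ and
  their product have reduced forms~$uv$, $v^{-1}w$, and~$uw$.
  Hence, \eqref{eq:concat} shows that $q_0$ is an odd quasimorphism of
  defect at most~$48$.

  We now pass to cyclic words. Let $w \neq 1$ be cyclically reduced
  and let $\overline\Phi(w)$ be the total weight of the blocks in the
  bi-infinite word~$\cdots www \cdots$, counted modulo the shift
  by~$|w|$. If this word contains a $j$-block with~$j \geq 1$, then
  Lemma~\ref{lem:overlap}, applied to the block and its shift, gives
  $|w| \geq 2\cdot 3^{j-1}$. So all blocks have length at
  most~$3/2\cdot|w|$. Counting the blocks that begin in a given copy
  of~$w$, we find
  \[ \overline\Phi(w) = \Phi(w^3) - \Phi(w^2). \]
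  In particular, $\dig(\overline\Phi(w) - \Phi(w)) \leq 8$
  by~\eqref{eq:concat}.

  We set~$q(1) := 0$. If $g \in F$ has the reduced form~$uwu^{-1}$
  with $w \neq 1$ cyclically reduced, we set
  \[ q(g) := \overline\Phi(w) - \overline\Phi(w^{-1}). \]
  Then $q$ is odd and conjugation-invariant. By~\eqref{eq:concat}, we
  have $\dig(q_0(g) - q_0(w)) \leq 32$, and thus
  $\dig(q(g) - q_0(g)) \leq 48$. Therefore, $q$ is a quasimorphism.

  It remains to check the functional equation for cyclically
  reduced~$w\neq 1$. The maximal positive subwords of the periodic
  word of~$\psi(w)$ are the images of those of the periodic word
  of~$w$. By the first part of Lemma~\ref{lem:overlap}, the $j$-blocks
  of the former correspond to the $(j-1)$-blocks of the latter. Hence,
  \[ \overline\Phi\bigl(\psi(w)\bigr)
     = 3 \cdot \overline\Phi(w)
     + 2 \cdot (\text{number of positive letters in~$w$}).
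  \]
  Subtracting the same identity for~$w^{-1}$ completes the proof.
\end{proof}

\subsection{The digit group}\label{subsec:group}

\begin{proof}[Proof of Theorem~\ref{thm:digits}]
  Let $K := F^3 \rtimes \langle r\rangle$, where $r$ has order~$3$ and
  permutes the factors cyclically. We consider the injective
  homomorphisms~$f_1,f_2 \colon F \to K$ given by
  \[ f_1(w) := \bigl(\psi(w),1,1\bigr), \qquad f_2(w) := (w,w,w). \]
  Let $V := K \times \langle z\rangle$ with $z$ of infinite order. Let
  $S$ be the HNN-extension of~$V$ with stable letter~$t$ along the
  isomorphism
  \[ \phi \colon f_1(F) \times \langle z\rangle
       \longrightarrow f_2(F) \times \langle z\rangle,
     \qquad
     f_1(w)\cdot z^l \longmapsto f_2(w) \cdot z^{l+\chi(w)}.
  \]
  Then $S$ is finitely presented and $z$ is central. We set~$s := z^2$.

  \emph{Upper bound.} For all~$w \in F$, we have
  \begin{align*}
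    z^{\chi(w)}
    & = f_2(w)^{-1} f_1(w) \cdot [f_1(w)^{-1},t] \\
    & = (w,w^{-1},1)\cdot(w,1,w^{-1})
        \cdot\bigl(w^{-3}\psi(w),1,1\bigr)\cdot [f_1(w)^{-1},t].
  \end{align*}
  The first two factors are the commutators of~$(w,1,1)$
  with~$r^{\pm1}$. The element~$\kappa := (xy)^{-3}\psi(xy)$ lies
  in~$[F,F]$. For $w = \psi^j(xy)$, we have $\chi(w) = 2\cdot 3^j$ and
  $w^{-3}\psi(w) = \psi^j(\kappa)$. Therefore,
  \[ \cl_S\bigl(s^{3^j}\bigr) \leq 3 + \cl_F(\kappa)
     \quad\text{for all~$j\in\N$},
  \]
  and the upper bound follows by subadditivity.

  \emph{Lower bound.} Using~$q$ from Proposition~\ref{prop:qm}, we
  define $Q \colon V \to (\Z,\dig)$ by
  \[ Q\bigl((w_1,w_2,w_3)\cdot r^i \cdot z^l\bigr)
     := q(w_1)+q(w_2)+q(w_3) + 2l.
  \]
  This is an odd quasimorphism. On the normal
  subgroup~$V_0 := F^3 \times \langle z \rangle$, it is invariant
  under conjugation by~$V$. The functional equation gives
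  \[ Q\bigl(f_1(w) z^l\bigr) = 3q(w) + 2\chi(w) + 2l
     = Q\bigl(f_2(w) z^{l+\chi(w)}\bigr).
  \]
  Thus, Lemma~\ref{lem:hnn} applies. As $Q(s^n) = 4n$, we obtain the
  lower bound.
\end{proof}

\section{Commutator length via an irrational line}\label{sec:line}

Let $\theta \in (0,1)$ be irrational. We call a
subgroup~$\Lambda \subset \Homeo^+(\R/\Z)$ \emph{$\theta$-admissible}
if it contains an element of rotation number~$\theta$ and there is
a~$k\in\N$ such that each of its elements is a product of
$k$~commutators in~$\Lambda$.

\begin{example}[a finitely presented group]\label{exa:arithmetic}
  The group~$\SL_2(\Z[1/6])$ is finitely presented because it is
  $S$-arithmetic~\cite{borelserre}. Over a ring of $S$-integers with
  infinitely many units, every matrix in~$\SL_2$ is a product of at
  most nine elementary matrices~\cite[Theorem~1.1]{mrs}. Over~$\Z[1/6]$,
  every elementary matrix is a commutator, since
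  \[ \left[ \begin{pmatrix} 2 & 0\\ 0 & 1/2 \end{pmatrix},
            \begin{pmatrix} 1 & a\\ 0 & 1 \end{pmatrix} \right]
     = \begin{pmatrix} 1 & 3a\\ 0 & 1 \end{pmatrix}
  \]
  and similarly for lower triangular matrices. The matrix
  $\bigl(\begin{smallmatrix} 1/2 & -1\\ 1 & 0\end{smallmatrix}\bigr)$
  is elliptic. It has infinite order, as its trace is not an algebraic
  integer. Hence, its rotation number~$\theta$ on the real projective
  line is irrational, and $\SL_2(\Z[1/6])/\{\pm 1\}$ is a finitely
  presented $\theta$-admissible group.
\end{example}

\begin{example}[arbitrary slopes]\label{exa:homeo}
  The group~$\Homeo^+(\R/\Z)$ has finite commutator
  width~\cite{ehn,ghys} and so is $\theta$-admissible for all
  irrational~$\theta \in (0,1)$. As a discrete group, it has the
  homology of~$\mathbb{C}P^\infty$~\cite{thurston}. In particular, its
  second real homology is one-dimensional.
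\end{example}

Let $\mathcal F$ be the class of groups whose real homology is
finite-dimensional in degrees~$1$ and~$2$. It contains all finitely
presented groups. By the K\"unneth, Mayer--Vietoris, and Gysin
sequences, it is closed under finite products, HNN-extensions along
finitely generated subgroups, central extensions by~$\Z$, and quotients
by infinite cyclic central subgroups. The class of finitely presented
groups is closed under these operations as well.

\begin{prop}[the strip group]\label{prop:strip}
  Let $\Lambda$ be $\theta$-admissible. Then there exist a group~$J$,
  central elements~$a,b \in [J,J]$, and a constant~$C>0$ such that
  all~$n,m\in\Z$ satisfy
  \[ \tfrac13 \cdot |n\theta-m|
     \leq \cl_J(a^n b^{-m})
     \leq C \cdot \bigl(1+|n\theta-m|\bigr).
  \]
  If $\Lambda$ is finitely presented or lies in~$\mathcal F$, then the
  same holds for~$J$.
\end{prop}
\begin{proof}
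  Let $I$ be the group of all lifts of elements of~$\Lambda$ to~$\R$.
  It is a central extension of~$\Lambda$ by the group generated by the
  unit translation~$\iota$. The translation
  number~$\rot \colon I \to \R$ is a homogeneous quasimorphism of
  defect at most~$1$ with~$\rot(\iota)=1$; it is conjugation-invariant
  and additive on commuting elements~\cite{scl}. We
  choose~$u_0 \in I$ with~$\rot(u_0)=\theta$.

  Each~$g \in I$ is the product of $k$~commutators and a
  power~$\iota^l$, and \eqref{eq:relation} shows that then
  \begin{equation}\label{eq:rot}
    |\rot(g) - l| \leq 4k.
  \end{equation}
  In particular, $\iota$ generates the abelianisation of~$I$. This
  abelianisation is finite: Otherwise, $g \mapsto l$ would be a
  well-defined homomorphism~$I \to \Z$. By~\eqref{eq:rot} and
  homogeneity, it would coincide with~$\rot$, which
  contradicts~$\rot(u_0) = \theta$.

  Let $e$ be the order of the abelianisation. Then $u := u_0^e$
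  and~$v := \iota^e$ lie in~$[I,I]$. We apply~\eqref{eq:rot}
  to~$g = u^nv^{-m}$. In this case, $l$ is divisible by~$e$, and so
  \begin{equation}\label{eq:clI}
    \cl_I(u^nv^{-m})
    \leq k + \bigl(e\cdot|n\theta-m| + 4k\bigr)\cdot \cl_I(v).
  \end{equation}

  We now replace~$u$ by a central element. Let
  $V := I \times \langle c\rangle$ with $c$ of infinite order. Since
  $\theta$ is irrational, $A := \langle u,v,c\rangle$ is free abelian
  of rank~$3$. Let $J$ be the HNN-extension of~$V$ with stable
  letter~$t$ along the automorphism~$\phi$ of~$A$ with
  \[ \phi(u) = cu^{-1}, \qquad \phi(v) = v, \qquad \phi(c) = c. \]
  The elements $a := c$ and~$b := v^2$ are central in~$J$, and
  \[ a^nb^{-m} = (u^nv^{-m}) \cdot t(u^nv^{-m})t^{-1}. \]
  Hence, the upper bound follows from~\eqref{eq:clI}.

  For the lower bound, we define $Q \colon V \to \R$ by
  $Q(gc^l) := \rot(g) + 2e\theta l$ for~$g\in I$ and~$l \in \Z$. This
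  is a conjugation-invariant odd quasimorphism of defect at most~$1$.
  It is additive on~$A$ and satisfies~$Q\circ\phi = Q|_A$.
  Lemma~\ref{lem:hnn} with~$V_0 = V$ yields
  $2e\cdot|n\theta-m| \leq 6 \cdot \cl_J(a^nb^{-m})$.

  The last statement follows from the closure properties above.
\end{proof}

\section{Slow growth via irrationality}\label{sec:slow}

In this section, we combine the two building blocks and prove
Theorem~\ref{thm:slow}.

\subsection{Lattice points with few digits}

\begin{lemma}\label{lem:diophantine}
  Let $\theta$ be irrational and let $R > 0$. Then there are only
  finitely many~$(n,m) \in \Z^2$ with
  \[ \dig(n) \leq R, \qquad \dig(m) \leq R, \qquad |n\theta-m| \leq R. \]
\end{lemma}
\begin{proof}
  Let $\lambda \colon \R^2 \to \R$ be the linear
  form~$(n,m) \mapsto n\theta-m$. \emph{Assume} for a contradiction
  that there are infinitely many such points. Then, for some~$k$,
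  there is a sequence of pairwise different points of the form
  \[ p = \sum_{i=1}^k 3^{j_i} \cdot e_i,
     \qquad j_1 \geq \dots \geq j_k \geq 0,
     \qquad e_i \in \{\pm(1,0),\pm(0,1)\},
  \]
  with~$|\lambda(p)| \leq R$. We take $k$ minimal. After passing to a
  subsequence, the~$e_i$ are constant, $j_1$ tends to infinity, and
  each difference~$j_1 - j_i$ is constant or tends to infinity. Then
  $3^{-j_1}\cdot p$ converges to the rational vector
  \[ w := \sum_{i \colon j_1-j_i \text{ constant}} 3^{j_i-j_1}\cdot e_i, \]
  and $\lambda(w) = 0$. The null space of~$\lambda$ contains no
  non-zero rational vector, and so~$w=0$. Hence, the summands with
  $j_1-j_i$ constant can be omitted from all the points~$p$. This
  contradicts the minimality of~$k$.
\end{proof}

\subsection{Combining the building blocks}

\begin{prop}\label{prop:combine}
  Let $\Lambda$ be $\theta$-admissible. Then there exist a group~$E$,
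  a central element~$h \in [E,E]$ of infinite order, and a
  constant~$C>0$ with the following properties:
  \begin{enumerate}
  \item We have $\lim_{n\to\infty}\cl_E(h^n) = \infty$.
  \item For all~$n,m\in \Z$, we have
    \[ \cl_E(h^n) \leq C \cdot \bigl(1+\dig(n)+\dig(m)+|n\theta-m|\bigr).
    \]
  \item If $\Lambda$ is finitely presented or lies in~$\mathcal F$,
    then the same holds for~$E$ and for~$E/\langle h\rangle$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We take $S,s$ from Theorem~\ref{thm:digits} and $J,a,b$ from
  Proposition~\ref{prop:strip} and set
  \[ E := (S \times S \times J) \bigm/ \bigl\langle (1,s,b) \bigr\rangle.
  \]
  Let $h$ be the image of~$(s,1,a)$. It is central, and it has
  infinite order because $s$ does. The lifts of~$h^n$ are the
  elements~$(s^n,s^{-m},a^nb^{-m})$ with~$m \in \Z$. Therefore,
  \[ \cl_E(h^n)
     = \min_{m\in\Z}\, \max
       \bigl\{ \cl_S(s^n),\ \cl_S(s^{-m}),\ \cl_J(a^nb^{-m}) \bigr\}.
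  \]
  The upper bounds for~$S$ and~$J$ give the second part.

  If $\cl_E(h^n) \leq g$, then the lower bounds provide an~$m \in \Z$
  such that $\dig(4n)$, $\dig(4m)$, and~$|4n\theta-4m|$ are bounded in
  terms of~$g$. By Lemma~\ref{lem:diophantine}, this is possible only
  for finitely many~$n$. This proves the first part.

  The third part follows from the closure properties in
  Section~\ref{sec:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
  We apply Proposition~\ref{prop:combine} to
  Example~\ref{exa:arithmetic} and use~$m = \lfloor n\theta\rfloor$ in
  the upper bound. This gives a finitely presented group~$E_0$ with a
  central element~$h_0 \in [E_0,E_0]$ and a constant~$C_0$ such that
  $\cl_{E_0}(h_0^n)$ tends to infinity and is at
  most~$C_0 \cdot \log n$ for all~$n \geq 2$.

  It remains to improve the constant. Let $k > C_0/\varepsilon$ be an
  integer and let $E := E_0^k \rtimes \langle r\rangle$, where $r$ has
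  order~$k$ and acts by~$r(p_i)_ir^{-1} = (p_{i-1})_i$, with indices
  modulo~$k$. This group is finitely presented and
  $h := (h_0,\dots,h_0)$ is central.

  We write $h_0^{kn} = e_1\cdots e_k$, where each~$e_i$ is a product
  of at most $\lceil \cl_{E_0}(h_0^{kn})/k\rceil$~commutators. The
  elements~$g_i := h_0^ne_i^{-1}$ satisfy $g_k\cdots g_1 = 1$. Hence,
  $(g_i)_i = [(p_i)_i,r]$ with~$p_i := g_i\cdots g_1$. Because
  $h^n = (g_i)_i \cdot (e_i)_i$, we obtain $h \in [E,E]$ and
  \[ \cl_E(h^n) \leq 2 + \frac{C_0}k \cdot \log(kn)
     \leq \varepsilon \cdot \log n
     \quad\text{for all large~$n$}.
  \]

  Conversely, let $h^n$ be a product of $g$~commutators in~$E$. We
  multiply the $k$~coordinates of this equation. This expresses
  $h_0^{kn}$ as a word in $2gk$~elements of~$E_0$, namely the
  coordinates of the entries of the commutators, in which each element
  occurs once with each sign. By the identity
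  $upvp^{-1}w = u[p,v]u^{-1}\cdot uvw$, each such pair can be removed
  at the cost of one commutator. Thus,
  $\cl_{E_0}(h_0^{kn}) \leq 2k \cdot \cl_E(h^n)$, and so $\cl_E(h^n)$
  tends to infinity.
\end{proof}

\section{Non-universality}\label{sec:universal}

Let $d = 2$ or~$d \geq 4$. If $d=2$, let $N$ be a point; otherwise, let
$N$ be an oriented closed connected hyperbolic manifold of
dimension~$d-2$. In both cases, the simplicial volume~$\|N\|$ is
positive~\cite{vbc}.

The following criterion combines the annihilator
argument~\cite[Corollary~2.4]{loeh} with the construction of semi-norms
from mapping degrees~\cite{crowleyloeh} and the product argument of
Fauser and L\"oh~\cite[Proposition~3.2]{fauserloeh}.

\begin{prop}[non-universality criterion]\label{prop:criterion}
  Let $\sigma$ be a finite functorial semi-norm in degree~$d$. Let $X$
  be a CW-complex with~$\dim_\R H_2(X;\R) < \infty$ and let
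  $\omega \in H^2(X;\R)$. Suppose that $\per_\omega(g) < \infty$ for
  all~$g \in \N$, but that there is no constant~$C$ with
  \[ \per_\omega(g) \leq C \cdot \bigl|[\Sigma_g \times N]\bigr|_\sigma
     \quad\text{for all~$g \in \N$}.
  \]
  Then $\sigma$ is not universal. If $X$ is finite, the same holds on
  the category of finite CW-complexes.
\end{prop}
\begin{proof}
  Let $\eta \in H^{d-2}(N;\R)$ be the class
  with~$\langle\eta,[N]\rangle = 1$. For a space~$Y$
  and~$\beta \in H_d(Y;\R)$, we define
  \[ |\beta|_\tau := \sup\bigl\{ |\langle f^*(\omega\times\eta),\beta\rangle|
     \bigm| f \colon Y \to X \times N \text{ continuous}\bigr\}.
  \]
  This is homogeneous, subadditive, and functorial. We show that it is
  finite. Every real homology class is a linear combination of images
  of fundamental classes~\cite{thom}. It thus suffices to
  consider~$\beta = [M]$ for an oriented closed connected
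  manifold~$M$. Let $f = (f_1,f_2) \colon M \to X \times N$.
  \begin{itemize}
  \item The space~$H_2(M;\R)$ has a finite basis that is represented
    by surfaces. As $\per_\omega$ is finite, $f_1^*\omega$ lies in a
    bounded subset of~$H^2(M;\R)$ that does not depend on~$f$.
  \item For all~$\gamma \in H_{d-2}(M;\R)$, we have
    $|\langle f_2^*\eta,\gamma\rangle| \cdot \|N\|
    = \|f_{2*}\gamma\|_1 \leq \|\gamma\|_1$. Hence, $f_2^*\eta$ lies
    in a bounded subset of~$H^{d-2}(M;\R)$ that does not depend
    on~$f$.
  \end{itemize}
  By bilinearity of the cup product, $|[M]|_\tau < \infty$.

  We now consider the semi-norm~$\nu(\alpha) := |\alpha\times[N]|_\sigma$
  on the finite-dimensional space~$H_2(X;\R)$. If $\omega$ vanished on
  the null space of~$\nu$, then it would descend to the
  finite-dimensional normed quotient. There would then be a
  constant~$C$ with $|\langle\omega,\cdot\,\rangle| \leq C\cdot\nu$.
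  For all maps~$f \colon \Sigma_g \to X$, we would obtain
  \[ |\langle f^*\omega,[\Sigma_g]\rangle|
     \leq C \cdot \bigl|(f\times\mathrm{id}_N)_*[\Sigma_g\times N]\bigr|_\sigma
     \leq C \cdot \bigl|[\Sigma_g\times N]\bigr|_\sigma,
  \]
  contrary to the hypothesis. So there is an~$\alpha \in H_2(X;\R)$
  with~$\nu(\alpha)=0$ and~$\langle\omega,\alpha\rangle \neq 0$. This
  class satisfies
  \[ \bigl|\alpha\times[N]\bigr|_\sigma = 0
     \quad\text{and}\quad
     \bigl|\alpha\times[N]\bigr|_\tau \geq |\langle\omega,\alpha\rangle| > 0.
     \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $\sigma$ be a finite functorial semi-norm in degree~$d$ on
  finite CW-complexes such that
  $|[\Sigma_g\times N]|_\sigma \leq A^g$ holds for some~$A>1$ and
  all~$g\geq 1$. It suffices to show that $\sigma$ is not universal.
  Indeed, for~$d=2$ this is the second part. It also contains the
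  first part, because
  $\|\Sigma_g\times N\| \leq \binom d2 \cdot 4g\cdot\|N\|$~\cite{vbc}.

  We take $E,h$ from Theorem~\ref{thm:slow}
  with~$\varepsilon < 1/\log A$. Then $h$ has infinite order and
  $\Gamma := E/\langle h\rangle$ is finitely presented. Let $X$ be a
  finite presentation complex of~$\Gamma$ and let $\omega$ be the
  Euler class of the extension. By Remark~\ref{rem:central},
  $\per_\omega$ is finite and
  \[ \per_\omega(g) \geq \lfloor \exp(g/\varepsilon) \rfloor
     \quad\text{for all large~$g$}.
  \]
  Since $\exp(1/\varepsilon) > A$, Proposition~\ref{prop:criterion}
  applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
  Let $\sigma$ be a finite functorial semi-norm in degree~$d$. We
  choose positive integers~$k_1,k_2,\dots$ with
  \[ k_{j+1} \geq k_j + j
     \quad\text{and}\quad
     3^{k_j} \geq j \cdot \Bigl(1+\bigl|[\Sigma_{j^2}\times N]\bigr|_\sigma\Bigr)
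  \]
  for all~$j \geq 1$. The number
  $\theta := \sum_{j \geq 1} 3^{-k_j} \in (0,1)$ is irrational, as its
  ternary expansion is not eventually periodic. The integers
  \[ n_j := 3^{k_j}, \qquad m_j := \sum_{i=1}^j 3^{k_j-k_i} \]
  satisfy $\dig(n_j) = 1$, $\dig(m_j) \leq j$,
  and~$|n_j\theta-m_j| \leq 1$.

  We apply Proposition~\ref{prop:combine} to~$\theta$
  and~$\Homeo^+(\R/\Z)$, which lies in~$\mathcal F$
  (Example~\ref{exa:homeo}). Let $X := B(E/\langle h\rangle)$ and let
  $\omega$ be the Euler class of the extension. Then $H_2(X;\R)$ is
  finite-dimensional, and $\per_\omega$ is finite by
  Remark~\ref{rem:central}. For all large~$j$, we have
  $\cl_E(h^{n_j}) \leq C\cdot(j+3) \leq j^2$ and therefore
  \[ \per_\omega(j^2) \geq n_j
     \geq j \cdot \Bigl(1+\bigl|[\Sigma_{j^2}\times N]\bigr|_\sigma\Bigr).
  \]
  By Proposition~\ref{prop:criterion}, $\sigma$ is not universal.
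\end{proof}

{\small
\begin{thebibliography}{BGKM16}

\bibitem[BS76]{borelserre}
A.~Borel, J.-P.~Serre.
Cohomologie d'immeubles et de groupes $S$-arithm\'etiques.
\emph{Topology}, 15:211--232, 1976.

\bibitem[BGKM16]{bgkm}
M.~Brandenbursky, \'S.~R.~Gal, J.~K\k{e}dra, M.~Marcinkowski.
The cancellation norm and the geometry of bi-invariant word metrics.
\emph{Glasg. Math. J.}, 58:153--176, 2016.

\bibitem[Bro81]{brooks}
R.~Brooks.
Some remarks on bounded cohomology.
In \emph{Riemann surfaces and related topics},
Ann. of Math. Stud.~97, 53--63, 1981.

\bibitem[BIP08]{bip}
D.~Burago, S.~Ivanov, L.~Polterovich.
Conjugation-invariant norms on groups of geometric origin.
In \emph{Groups of diffeomorphisms},
Adv. Stud. Pure Math.~52, 221--250, 2008.

\bibitem[Cal09]{scl}
D.~Calegari.
\emph{scl}. MSJ Memoirs~20, 2009.

\bibitem[CH19]{chenheuer}
L.~Chen, N.~Heuer.
Spectral gap of scl in graphs of groups and $3$-manifolds.
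Preprint, 2019.

\bibitem[CL15]{crowleyloeh}
D.~Crowley, C.~L\"oh.
Functorial seminorms on singular homology and (in)flexible manifolds.
\emph{Algebr. Geom. Topol.}, 15:1453--1499, 2015.

\bibitem[EHN81]{ehn}
D.~Eisenbud, U.~Hirsch, W.~Neumann.
Transverse foliations of Seifert bundles and self-homeomorphism of the circle.
\emph{Comment. Math. Helv.}, 56:638--660, 1981.

\bibitem[FL19]{fauserloeh}
D.~Fauser, C.~L\"oh.
Exotic finite functorial semi-norms on singular homology.
\emph{Glasg. Math. J.}, 61, 2019. arXiv:1605.04093.

\bibitem[Ghy01]{ghys}
\'E.~Ghys.
Groups acting on the circle.
\emph{Enseign. Math.}, 47:329--407, 2001.

\bibitem[Gro82]{vbc}
M.~Gromov.
Volume and bounded cohomology.
\emph{Publ. Math. IH\'ES}, 56:5--99, 1982.

\bibitem[Gro99]{gromov99}
M.~Gromov.
\emph{Metric structures for Riemannian and non-Riemannian spaces}.
Progr. Math.~152, Birkh\"auser, 1999.

\bibitem[HL21]{heuerloeh}
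N.~Heuer, C.~L\"oh.
The spectrum of simplicial volume.
\emph{Invent. Math.}, 223:103--148, 2021.

\bibitem[L\"oh22]{loeh}
C.~L\"oh.
The spectrum of simplicial volume with fixed fundamental group.
arXiv preprint, 2022.

\bibitem[LW22]{loehwitzig}
C.~L\"oh, J.~Witzig.
Universal finite functorial semi-norms.
arXiv:2209.12971, 2022.

\bibitem[Mil58]{milnor}
J.~Milnor.
On the existence of a connection with curvature zero.
\emph{Comment. Math. Helv.}, 32:215--223, 1958.

\bibitem[MRS18]{mrs}
A.~V.~Morgan, A.~S.~Rapinchuk, B.~Sury.
Bounded generation of $\mathrm{SL}_2$ over rings of $S$-integers with
infinitely many units.
\emph{Algebra Number Theory}, 12:1949--1974, 2018.

\bibitem[Mur10]{muranov}
A.~Muranov.
Finitely generated infinite simple groups of infinite square width and
vanishing stable commutator length.
\emph{J. Topol. Anal.}, 2:341--384, 2010.

\bibitem[SS73]{sengestraus}
H.~G.~Senge, E.~G.~Straus.
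PV-numbers and sets of multiplicity.
\emph{Period. Math. Hungar.}, 3:93--100, 1973.

\bibitem[Tho54]{thom}
R.~Thom.
Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
\emph{Comment. Math. Helv.}, 28:17--86, 1954.

\bibitem[Thu74]{thurston}
W.~Thurston.
Foliations and groups of diffeomorphisms.
\emph{Bull. Amer. Math. Soc.}, 80:304--307, 1974.

\bibitem[Zhu08]{zhuang}
D.~Zhuang.
Irrational stable commutator length in finitely presented groups.
\emph{J. Mod. Dyn.}, 2:499--507, 2008.

\end{thebibliography}}

\end{document}
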